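\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\mathsf{k}}
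\newcommand{\WW}{\mathsf{W}}
\newcommand{\size}[1]{\lvert #1\rvert}

\begin{document}

\title[Maximal automatic complexity of algebraic series]{The maximal automatic complexity of algebraic power series modulo powers of a large prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B85, 13F25, 14G17}

\begin{abstract}
The coefficients of an algebraic power series over the $p$-adic integers are generated modulo~$p^\alpha$ by a finite automaton.
For an equation of height $h$ and degree $d \geq 2$, Rowland and Yassawi bounded the number of states by roughly $p^{\alpha^3 h d/3}$, and Shvets lowered the exponent to $((h+1)d+1)\alpha - 1$.
We obtain asymptotic formulas, as $p \to \infty$, for the largest number of states that occurs.
For $\alpha = 1$ this number is $(1+o(1))\,p^{hd}$, so Bridy's bound is asymptotically sharp for every height and degree.
For $\alpha \geq 2$, $h \geq 2$, and even $d$, it is $(h+o(1))\,p^{hd + (\alpha-1)(hd-h+2)}$.
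In the remaining cases the latter expression is an upper bound, and it is too large by a factor of at most $(1+o(1))\,p^{\alpha-1}$.
\end{abstract}

\maketitle

\section{Introduction}

By Christol's theorem~\cite{Christol, CKMR}, a power series $F$ over $\F_p$ is algebraic exactly when its coefficient sequence is $p$-automatic.
Suppose that $F$ is a root of a polynomial $P$ with \emph{height} $h = \deg_x P$ and \emph{degree} $d = \deg_y P$.
Bridy~\cite{Bridy} proved that the minimal automaton, reading the least significant digit first, has at most $(1+o(1))\,p^{hd}$ states, and that this is sharp for $d = 1$.
Rowland, Stipulanti, and Yassawi~\cite{RSY} gave an elementary proof of the bound, together with numerical evidence that it is also sharp for $d \geq 2$.

Algebraic series over the $p$-adic integers $\Z_p$ are $p$-automatic modulo every power $p^\alpha$, by results of Christol~\cite{Christol86} and of Denef and Lipshitz~\cite{DL}.
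In this article we ask how large these automata can be.

\begin{definition*}
If $P \in \Z_p[x,y]$ satisfies $P(0,0) = 0$ and $\frac{\partial P}{\partial y}(0,0) \not\equiv 0 \bmod p$, its \emph{Furstenberg series} is its unique root $F \in x\Z_p[[x]]$.
Let $K(p,\alpha,h,d)$ be the largest size of the minimal $p$-automaton for $F \bmod p^\alpha$, taken over all such $P$ for which both $P$ and $P \bmod p$ have height $h$ and degree $d$.
\end{definition*}

The main theorem of Rowland and Yassawi~\cite[Theorem~1]{RY} is the estimate
\[
	K(p,\alpha,h,d) \leq (1+o(1))\, p^{\frac16 \alpha(\alpha+1)((2hd-1)\alpha + hd + 1)}
\]
as one of the four parameters tends to infinity.
On the basis of computations, they expected it to be sharp for $\alpha = 1$ but not in general.
Shvets~\cite[Corollary~1.3]{Shvets} recently obtained an exponent that is linear in $\alpha$, namely
\[
	K(p,\alpha,h,d) \leq p^{((h+1)d+1)\alpha - 1} + \tfrac{p^\alpha - 1}{p-1}.
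\]
He also found the exact exponential growth rate in $\alpha$ for a family of quadratic series with $p = 2$.
Our main result gives asymptotic formulas for $K(p,\alpha,h,d)$ when the prime is large.
Set
\[
	E = hd + (\alpha - 1)(hd - h + 2).
\]

\begin{theorem}\label{main}
Fix $\alpha \geq 1$, $h \geq 1$, and $d \geq 2$, and let $p \to \infty$.
\begin{enumerate}
\item\label{main one}
We have $K(p,1,h,d) = (1 + O(p^{-1}))\, p^{hd}$.
\item\label{main even}
If $\alpha \geq 2$, $h \geq 2$, and $d$ is even, then, for some $\varepsilon > 0$ depending only on $h$,
\[
	K(p,\alpha,h,d) = (h + O(p^{-\varepsilon}))\, p^{E}.
\]
\item\label{main all}
If $\alpha \geq 2$, then for all $h$ and $d$
\[
	(h + O(p^{-1}))\, p^{E - (\alpha-1)} \leq K(p,\alpha,h,d) \leq (h + O(p^{-1}))\, p^{E}.
\]
\end{enumerate}
\end{theorem}

Part~\eqref{main one} establishes, for large $p$, the sharpness predicted in~\cite{RSY, RY}.
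Part~\eqref{main even} gives both the true exponent and the true leading constant modulo higher powers of $p$; the constant jumps from $1$ to $h$.
We expect the formula in Part~\eqref{main even} to hold also when $h = 1$ or $d$ is odd, but in those cases we prove only Part~\eqref{main all}.
Remark~\ref{gap} describes what is missing.

As an illustration, take $p^\alpha = 9$ and $h = d = 2$.
The main terms of the bounds in \cite{RY} and \cite{Shvets} are $3^{19}$ and $3^{13}$, whereas $h p^E = 13122$.
The largest unminimized automaton reported in \cite[Appendix]{RY} for these parameters has $11073$ states.

Our upper bound has a version that is uniform in all four parameters, and this version does not require a Furstenberg series.
Let $g(h)$ be the Landau function, that is, the largest least common multiple of a partition of $h$.
It satisfies $\log g(h) \sim \sqrt{h \log h}$~\cite{Landau}.

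\begin{theorem}\label{uniform}
There is an absolute constant $C$ with the following property.
Let $p$ be a prime, $\alpha, h \geq 1$, and $d \geq 2$.
Let $P \in \Z_p[x,y]$ satisfy $\deg_x P \leq h$ and $\deg_y P = \deg_y(P \bmod p) = d$.
If $F \in \Z_p[[x]]$ satisfies $P(x,F) = 0$ and $\frac{\partial P}{\partial y}(x,F) \not\equiv 0 \bmod p$, then the minimal $p$-automaton for $F \bmod p^\alpha$ has at most $C\, g(h)\, p^E$ states.
\end{theorem}

The exponent $E$ is smaller than that of Shvets by $(\alpha-1)(h+d-1) + d$.
The formula in Theorem~\ref{main} reflects the factorization
\[
	h p^E = h p^{h + \alpha - 1} \cdot p^{\alpha - 1} \cdot p^{\alpha h (d-1)}.
\]
The first factor counts the states of a rational series, the trace of $F$.
The second counts the possibilities for the last $\alpha - 1$ digits read.
Once these are fixed, the state lies in a coset of a module whose size is at most the third factor.
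This is proved in Sections~\ref{section: module} and \ref{section: upper}.
The idea of fixing the last $\alpha - 1$ digits appears in~\cite{Shvets}; we implement it with modules of the kind introduced by Beukers and Vlasenko~\cite{BV}, and we split off the trace.

Most of the article concerns the lower bounds, which we prove in four steps for the family of curves described in Section~\ref{section: curves}.
In Section~\ref{section: invertible} we show that almost all digits act invertibly on the states modulo~$p$.
In Section~\ref{section: group} we show that the group generated by these digits contains all translations along the fibers of the trace.
In Section~\ref{section: orbits} we deduce that the cosets above are completely filled by states, which gives Parts~\eqref{main one} and \eqref{main all}.
In Section~\ref{section: digits} we show that, for a suitable curve, almost every state determines the last $\alpha - 1$ digits, which gives Part~\eqref{main even}.
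The last two steps parallel the two parts of Shvets's lower bound for his $2$-adic family, where overlaps are controlled with the help of a finite computation.

\section{The module of possible states}\label{section: module}

In this section and the next, $P$ and $F$ are as in Theorem~\ref{uniform}.
Let $\R = \Z/p^\alpha\Z$ and $\K = \R((x))$, and regard $P$ and $F$ as having coefficients in $\R$.
A bar denotes reduction modulo~$p$.
An element $f \in \K$ is a unit if and only if $\bar f \neq 0$.
We write
\[
	n = h(d-1), \qquad \text{so that} \qquad E = h + \alpha n + 2(\alpha - 1).
\]

For a \emph{digit} $r \in \{0, \dots, p-1\}$, the \emph{Cartier operator} $\Lambda_r$ sends $\sum a(k) x^k$ to $\sum a(pk + r) x^k$.
For a word $w = r_1 \cdots r_e$, let $\Lambda_w = \Lambda_{r_e} \circ \dots \circ \Lambda_{r_1}$.
By Eilenberg's theorem, the states of the minimal automaton for $F \bmod p^\alpha$ (insensitive to leading zeros, as in~\cite{RY}) are the elements of the \emph{kernel} $\ker_p F = \{\Lambda_w F : w \text{ a word}\} \subseteq \K$.
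Let $\phi$ be the substitution $x \mapsto x^p$, $y \mapsto y^p$, and let $\theta = x \frac{d}{dx}$.
Then
\begin{equation}\label{identities}
	\Lambda_r(\phi(f_1) f) = f_1 \Lambda_r f, \qquad
	\Lambda_r(x^k f) = \Lambda_{r-k} f \quad (0 \leq k \leq r), \qquad
	\Lambda_r (\theta - r) = p\, \theta \Lambda_r .
\end{equation}
Since $\phi(G) \equiv G^p \bmod p$, lifting the exponent gives
\begin{equation}\label{lte}
	\phi(G)^{a} = G^{pa} \quad \text{whenever $p^{\alpha-1} \mid a$}.
\end{equation}

As in~\cite{BCCD}, we represent states as residues of rational functions.

\begin{notation*}
Write $P = B y^d + B_{d-1} y^{d-1} + \cdots$.
Since $\bar B \neq 0$, the ring $\R[x,y,1/P]$ embeds in $\K((y^{-1}))$.
On the latter ring define
\[
	\lambda_r\Bigl(\sum_j c_j y^{j-1}\Bigr) = \sum_j \Lambda_r(c_{pj})\, y^{j-1},
	\qquad
	\tau\Bigl(\sum_j c_j y^{j-1}\Bigr) = c_0,
\]
and define $\lambda_w$ by composition.
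The map $\lambda_r$ preserves polynomials, and it satisfies $\lambda_r(\phi(G_1) G) = G_1 \lambda_r G$ and $\tau \lambda_r = \Lambda_r \tau$.
We have $P = (y - F) U$, where $U \in \K[y]$ and $U(F)$ is a unit.
Hence each $G \in \K[y, 1/P]$ has an expansion in $\K((y - F))$, and we let $\rho(G)$ be its coefficient of $(y-F)^{-1}$.
Finally, set $G_0 = y \frac{\partial P}{\partial y}/P - d$ and $T = -B_{d-1}/B$.
Then $\rho(G_0) = F$ and $\tau(G_0) = T$.
\end{notation*}

\begin{lemma}\label{residue}
The ring $\R[x,y,1/P]$ is stable under $\lambda_r$, and $\rho \lambda_r = \Lambda_r \rho$ on this ring.
\end{lemma}

\begin{proof}
By \eqref{lte}, every element has the form $G = S/\phi(P)^a$ with $S \in \R[x,y]$ and $p^{\alpha-1} \mid a$.
Then $\lambda_r G = \lambda_r(S)/P^a$.
Write $1/P^a = G_1 + G_2$ with $G_1 \in (y-F)^{-a} \K[y]$ and $G_2 \in U^{-a}\K[y]$.
By \eqref{lte}, $\phi(G_1) \in \K[y, 1/(y-F)]$ and $\phi(G_2) \in \K[y, 1/U]$.
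On the first of these rings $\rho = \tau$, and on the second $\rho = 0$.
Therefore
$\Lambda_r \rho(G) = \Lambda_r \tau(S \phi(G_1)) = \tau(\lambda_r(S) G_1) = \rho(\lambda_r G)$.
\end{proof}

\begin{notation*}
Let $\M^+$ be the $\R$-module spanned by the elements
\[
	(k-1)!\, \frac{x^i y^{j-1}}{P^k} \qquad (k \geq 1,\ 0 \leq i \leq kh,\ 1 \leq j \leq kd).
\]
Let $\M$ be spanned by those with $i < kh$, and $\M_0$ by those with $i < kh$ and $j < kd$.
Let $W^+$, $W$, $W_0$ be the submodules spanned by the respective generators with $k = 1$.
They are free, of ranks $(h+1)d$, $hd$, and $n$.
Note that $G_0 \in W^+$.
\end{notation*}

The next lemma is a variant of a computation in~\cite{BV}.

\begin{lemma}\label{contraction}
We have $\lambda_r \M^+ \subseteq W^+ + p\M^+$, $\lambda_r \M \subseteq W + p\M$, and $\lambda_r \M_0 \subseteq W_0 + p\M_0$.
If $r \neq 0$, then $\lambda_r \M^+ \subseteq W + p \M$.
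\end{lemma}

\begin{proof}
Write $P^p = \phi(P) - p\Theta$, where $\Theta$ has height at most $ph$ and degree at most $pd$.
Let $l = \lceil k/p \rceil$.
Expanding $P^{-k} = P^{pl-k} (\phi(P) - p\Theta)^{-l}$ gives
\[
	\lambda_r\Bigl((k-1)!\,\frac{S}{P^k}\Bigr)
	= \sum_{s = 0}^{\alpha-1} \frac{(k-1)!\, p^s}{(l-1)!\, s!} \cdot (l+s-1)!\, \frac{\lambda_r(S P^{pl-k} \Theta^s)}{P^{l+s}}.
\]
If the monomials of $S$ satisfy one of the three sets of inequalities for $k$, then those of $S P^{pl-k}\Theta^s$ satisfy it for $p(l+s)$, so their nonzero images under $\lambda_r$ satisfy it for $l+s$.
If $r \neq 0$, the upper bound on $i$ becomes strict.
The first fraction in each summand is $p$-integral.
It is divisible by $p$ if $s \geq 1$, and also if $l \geq 2$, because then $l \leq p(l-1) \leq k-1$.
\end{proof}

\begin{lemma}\label{trace kernel}
If $G \in W + p\M$ and $\tau(G) = 0$, then $G \in W_0 + p\M_0$.
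\end{lemma}

\begin{proof}
Since $\bar B \neq 0$, the module $B\, \R[x]_{<(k-1)h}$ has a direct complement $C_k$ in $\R[x]_{<kh}$; here subscripts bound the degree.
For $k \geq 2$ and $\deg s < (k-1)h$, we have
\[
	(k-1)!\, B s y^{kd-1}/P^k \equiv (k-1)!\, s y^{(k-1)d-1}/P^{k-1} \mod \M_0.
\]
Thus $G$ is congruent modulo $W_0 + p\M_0$ to a finite sum $\sum_k s_k y^{kd-1}/P^k$ with $s_k \in C_k$.
Since $\tau$ vanishes on $\M_0$, we get $\sum_k s_k/B^k = 0$.
A nonzero $s_k$ with $k$ maximal would therefore lie in $B\, \R[x]_{<(k-1)h}$.
Hence every $s_k$ is $0$.
\end{proof}

For a word $w$ of length $\alpha - 1$ and for $t \in \K$, define
\[
	U_w = \Lambda_w\, \rho(W_0 + p\M_0),
	\qquad
	\A_{w,t} = \{\Lambda_w\, \rho(G) : G \in W + p\M,\ \tau(G) = t\}.
\]

\begin{proposition}\label{cosets}
The set $\A_{w,t}$ is empty or a coset of $U_w$, and $\size{U_w} \leq p^{\alpha n}$.
\end{proposition}

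\begin{proof}
The first statement follows from Lemma~\ref{trace kernel}.
Let $w = r_1 \cdots r_{\alpha-1}$, and fix $p^n$ representatives for $W_0/pW_0$.
Given $G \in W_0 + p\M_0$, Lemma~\ref{contraction} lets us write successively $G = S_0 + pG_1$ and $\lambda_{r_i} G_i = S_i + pG_{i+1}$, where the $S_i$ are representatives and $G_i \in \M_0$.
Then $\lambda_w G = \sum_{i=0}^{\alpha-1} p^i \lambda_{r_{i+1} \cdots r_{\alpha-1}} S_i$, so $\lambda_w G$ takes at most $p^{\alpha n}$ values.
Now apply Lemma~\ref{residue}.
\end{proof}

\section{Upper bounds on the size of the automaton}\label{section: upper}

To use Proposition~\ref{cosets}, we need to bound the orbit of $G_0$ under $\lambda_0$ and the kernel of $T$.
For the orbit we use the decomposition into three borders and an interior from~\cite{RSY, RY}, but only modulo~$p$.

\begin{lemma}\label{zero orbit}
The orbit of $G_0$ under $\lambda_0$ has $O(p^{E - \alpha})$ elements, with an absolute implied constant.
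\end{lemma}

\begin{proof}
On numerators of elements of $W^+/pW^+$, the map $\lambda_0$ acts by $S \mapsto \lambda_0(S P^{p-1})$.
The coefficients of $x^0$, of $x^h$, and of $y^{d-1}$ in the image depend only on the respective coefficients of $S$.
Each of the three induced maps is zero or is the Cartier operator on a space of differentials on $\PP^1$ over $\F_p$.
These differentials are $s(y)\,dy/A(y)$, where $A$ is the coefficient of $x^0$ or $x^h$ in $\bar P$, and $s(x)\,dx/(x \bar B)$.
Under iteration all poles become simple, and the operator takes $p$th roots of the residues.
So the eventual periods of the three maps are at most $g(d)$, $g(d)$, and $g(h)$.
The subspace on which the three coefficients vanish has dimension $(h-1)(d-1)$, so the eventual period there is at most $p^{(h-1)(d-1)}$.
Passing from a subspace and its quotient to the whole space costs a factor of at most $p$.
Thus the eventual period $\ell$ of $\lambda_0$ on $W^+/pW^+$ satisfies
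\[
	\ell \leq p^{(h-1)(d-1)+1} g(h) g(d)^2.
\]

Let $a = (h+1)d + 1$ and $\psi = \lambda_0^\ell - 1$.
By Lemma~\ref{contraction}, $\lambda_0^a \psi \M^+ \subseteq p\M^+$.
Since $p^\alpha$ divides $\binom{p^{\alpha-1}}{i} p^i$ for $i \geq 1$, the operator $\lambda_0^{\alpha a}((1+\psi)^{p^{\alpha-1}} - 1)$ annihilates $\M^+$.
The orbit therefore has at most $\alpha a + \ell p^{\alpha-1}$ elements.
Finally, $p^{E-\alpha} \geq p^{hd + \alpha - 2}$, and both $\alpha a/2^{hd+\alpha}$ and $g(h)g(d)^2/2^{h+d}$ are bounded.
\end{proof}

The periodicity used in the next lemma is classical~\cite{Engstrom}.

\begin{lemma}\label{rational}
We have $\size{\ker_p T} = O(g(h)\, p^{h+\alpha-1})$, with an absolute implied constant.
For fixed $\alpha$ and $h$, we have $\size{\ker_p T} \leq (h + O(p^{-1}))\, p^{h+\alpha-1}$.
\end{lemma}

\begin{proof}
Factor $\bar B = c x^a \prod_i R_i^{e_i}$, with distinct monic irreducibles $R_i \neq x$.
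Let $\pi \leq p^h$ be the order of $x$ modulo $\prod_i R_i^{e_i}$, let $\ell = \lcm_i(\deg R_i) \leq g(h)$, and set $\Pi = p^{\alpha-1}\pi$ and $M = \alpha h$.
By Hensel's lemma $B = B' B''$, where $B'$ is a monic lift of $\prod_i R_i^{e_i}$ and $B'' \equiv c x^a \bmod p$.
In $\R[x]$, the polynomial $B'$ divides $1 - x^\Pi$.
Expanding $1/B''$ as a geometric series shows that $(1 - x^\Pi)T$ is a Laurent polynomial with exponents in $[-M, \Pi + M]$.
So the coefficients $t(k)$ of $T$ vanish for $k < -M$ and have period $\Pi$ for $k > M$.

Consider the sequence $(t(p^e k + b))_{k \in \Z}$, where $0 \leq b < p^e$.
Suppose that $p^e > 2M$ and $p^{e+1} \nmid \Pi$.
Then $p^e \bmod \Pi$ takes at most $\ell$ values, since the prime-to-$p$ part of $\Pi$ divides $p^\ell - 1$.
Given this value, the sequence is determined by $b$ if $b \leq M$, by $p^e - b$ if $p^e - b \leq M$, and by $b \bmod \Pi$ otherwise.
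The other values of $e$ account for at most $4M + 2\Pi/p$ pairs $(e,b)$.
Hence
\[
	\size{\ker_p T} \leq \ell\,(\Pi + 2M + 1) + 4M + 2\Pi/p,
\]
which gives the first claim.
If there is at most one $R_i$, then $\ell \leq h$.
Otherwise, $\pi \leq p^{\max_i e_i - 1} \lcm_i(p^{\deg R_i} - 1) \leq p^h/(p-1)$.
This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform} and of the upper bounds in Theorem~\ref{main}]
Write a word as $0^e w'$, where $w'$ does not begin with $0$.
There are $p^{\alpha-1}$ possibilities for $w'$ with length less than $\alpha$, and by Lemma~\ref{zero orbit} they contribute $O(p^{E-1})$ states.
Otherwise, let $w$ consist of the last $\alpha - 1$ digits.
By Lemma~\ref{contraction}, the state lies in $\A_{w,t}$ for some $t \in \ker_p T$.
Proposition~\ref{cosets} gives
\[
	\size{\ker_p F} \leq p^{\alpha - 1}\, p^{\alpha n}\, \size{\ker_p T} + O(p^{E-1}),
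\]
and we apply Lemma~\ref{rational}.
When $\alpha = 1$, only the $p^h$ elements $t \in \tau(W)$ contribute, so the constant $h$ can be replaced by $1$.
\end{proof}

\section{A family of curves}\label{section: curves}

From now on $h \geq 1$ and $d \geq 2$ are fixed, and $p$ is sufficiently large.
Implied constants may depend on $h$ and $d$, and in Sections~\ref{section: orbits} and \ref{section: digits} also on $\alpha$.
In this section we define the series that give the lower bounds.

\begin{notation*}
Let $\kappa = 2$ if $h \geq 2$ and $d$ is even, and let $\kappa = 1$ otherwise.
Set $m = d/\kappa$, $\kk = \overline{\F}_p$, and $L = \lfloor p^{1/(4 \cdot 16^h)} \rfloor$.
We consider polynomials
\[
	Q(x,u) = \sum_{i=0}^{\kappa} Q_i(x) u^i \in \F_p[x,u], \qquad \deg Q_i \leq h.
\]
Let $Z = Q(x,1)$ and $Q_u = \frac{\partial Q}{\partial u}$.
If $\kappa = 1$, let $\Delta = Q_0 Q_1$.
If $\kappa = 2$, let $D = Q_1^2 - 4 Q_0 Q_2$ and $\Delta = Q_0 Q_2 D$.
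Let $Y$ and $X$ be the curves $Q(x,u) = 0$ and $Q(x,v^m) = 0$ in $\PP^1 \times \PP^1$, and write $u = v^m$ on $X$.
When $\kappa = 2$, the \emph{marked points} of $Y$ are the zeros of $u$, the poles of $u$, and the ramification points of $x$.
They lie above the roots of $Q_0$, $Q_2$, and $D$, respectively.
\end{notation*}

\begin{definition*}
The polynomial $Q$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(Q1)] The polynomial $x Z \Delta$ is square-free of degree $1 + h + 2\kappa h$.
\item[(Q2)] If $\kappa = 2$, no nonzero form over $\kk$ of bidegree $(h-1,1)$ in $(x,u)$ vanishes at $2h$ of the $4h$ marked points.
\item[(Q3)] For each $k \in \{1, \dots, L\}$, the products $\prod_{\xi \in I} \xi^k$ are distinct as $I$ ranges over the sets of roots of $\Delta$.
\item[(Q4)] A root of $Z$ generates $\F_{p^h}^\times$, and $Q(0,v^m)$ has a root $v_0 \in \F_p$.
\end{itemize}
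\end{definition*}

Primitive polynomials, as in (Q4), also underlie Bridy's examples for $d = 1$.

\begin{lemma}\label{admissible}
The number of admissible polynomials is $\gg p^{(\kappa+1)(h+1)}/\log p$.
\end{lemma}

\begin{proof}
Expand $Q$ in powers of $u - 1$; the constant coefficient is $Z$.
A proportion $\gg 1/\log p$ of the choices of $Z$ satisfy the first half of (Q4), by the standard lower bound for Euler's function.
Given $Z$, each $m$th power $u_0 \neq 1$ in $\F_p$ is a root of $Q(0,u)$ with probability $1/p$, and $Q(0,u)$ has at most two roots.
So (Q4) holds for a proportion $\gg 1/\log p$ of all $Q$.
We show that the other conditions fail for a proportion $O(L^2/p)$.

Conditions (Q1) and (Q2) together define a Zariski open set, by a first-order formula that does not involve $p$.
If this set is nonempty over $\C$, then for large $p$ its complement lies in a hypersurface of bounded degree.
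Nonemptiness is clear for $\kappa = 1$.
For $\kappa = 2$, start with a double cover $x \colon Y \to \PP^1$ of genus $h - 1$ over $\C$, with fiber class $\mathfrak f$.
A sum $\mathfrak z = z_1 + \dots + z_h$ of general points moves in a pencil without base points.
Let $\mathfrak z' = z_1' + \dots + z_h'$ be a nearby member, and let $u$ have divisor $\mathfrak z - \mathfrak z'$.
Then $(x,u)$ maps $Y$ birationally onto a curve $Q = 0$ of bidegree $(h,2)$, which is smooth since its arithmetic genus is $h-1$.
After a general M\"obius transformation of $x$ and a general scaling of $u$, Condition (Q1) holds.

For (Q2), let $\mathfrak r$ be a sum of $c$ distinct ramification points, and let $c + \size{I} + \size{I'} = 2h$.
It suffices to show that $(h-1)\mathfrak f + \mathfrak z - \mathfrak r - \sum_{i \in I} z_i - \sum_{i \in I'} z_i'$ has no sections.
By semicontinuity we may replace $z_i'$ with $z_i$, obtaining
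\[
	(h-1)\mathfrak f - \mathfrak r + \sum_{i \notin I \cup I'} z_i - \sum_{i \in I \cap I'} z_i .
\]
The sections of $(h-1)\mathfrak f$ are the polynomials in $x$ of degree less than $h$.
So $(h-1)\mathfrak f - \mathfrak r$ has $\max(h-c,0)$ independent sections and Euler characteristic $h - c$, and hence $H^0$ or $H^1$ vanishes for it.
This property persists when a general point is added or subtracted.
The displayed divisor has Euler characteristic $0$, so it has no sections.

For (Q3), let the coefficients of $Q$ be indeterminates over $\F_p$.
Each of the factors $Q_0$, $Q_\kappa$, and (if $\kappa = 2$) $D$ of $\Delta$ is irreducible.
Its constant term is a prime element, which divides neither the coefficient of $x$ nor the leading coefficient of $\Delta$.
An extension of the corresponding valuation is therefore positive at one root of this factor, which we may prescribe, and zero at all other roots of $\Delta$.
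So the roots of $\Delta$ are multiplicatively independent.
Consequently, for each $k$, the failure of (Q3) implies the vanishing of a nonzero polynomial of degree $O(k)$ in the coefficients of $Q$.
Summing over $k \leq L$ completes the proof.
\end{proof}

Let $Q$ be admissible.
By (Q1), the curve $Y$ is smooth and meets $u = 0$ and $u = \infty$ transversally.
So $X$ is a smooth curve of bidegree $(h,d)$, and it is geometrically irreducible of genus $(h-1)(d-1)$.
The map $x \colon X \to \PP^1$ can ramify only above roots of $\Delta$.
Let $X_0$ and $X_\infty$ be its fibers above $0$ and $\infty$.

Lift $Q$ to $\Z_p[x,u]$ without changing its degrees, keeping the notation $Z$ and $D$; we will specify the lift in Section~\ref{section: orbits}.
By (Q1), $v_0$ is a simple root and $v_0 \notin \{0,1\}$.
Let $v \in \Z_p[[x]]$ be the root of $Q(x,v^m)$ with $v(0) \equiv v_0 \bmod p$, and set
\[
	c_0 = \frac{1}{v(0) - 1}, \qquad
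	F = \frac{1}{v-1} - c_0, \qquad
	P = (y + c_0)^d\, Q\Bigl(x, \Bigl(1 + \frac{1}{y + c_0}\Bigr)^{m}\Bigr).
\]
Then $F$ is the Furstenberg series of $P$, and $B = Z$.
Both $P$ and $\bar P$ have height $h$ and degree $d$.
The curve $\bar P = 0$ is $X$ in a new coordinate, with $y = \infty$ corresponding to $v = 1$.

Let $\R(x) \subseteq \K$ be the ring of fractions with denominators nonzero modulo~$p$.
Since $\bar P$ is irreducible, the subring $\mathcal F = \R(x)[v]$ of $\K$ is free of rank $d$ over $\R(x)$.
Its trace map satisfies $\Tr \circ \rho = \tau$, by reduction of the residue theorem in characteristic~$0$.
We have
\begin{equation}\label{components}
	\mathcal F = \R(x) \oplus \bigoplus_j \mathcal F^j,
\end{equation}
where $\mathcal F^j = v^j\, \R(x)[u]$ for nonzero $j \in \Z/m\Z$.
The index $j = 0$ occurs only if $\kappa = 2$, and then $\mathcal F^0 = \sqrt D\, \R(x)$ with $\sqrt D = Q_u(x,u)$.
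Applying \eqref{identities} and \eqref{lte} to powers of $\sqrt D$ and $v$, we see that $\Lambda_r$ preserves $\R(x)$ and maps $\mathcal F^{pj}$ to $\mathcal F^j$.

Until the end of Section~\ref{section: group} we work modulo~$p$, and we extend $\Lambda_r$ linearly over $\kk$.
Let $\kk(X) = \kk(x) \oplus \bigoplus_j K^j$ be the decomposition corresponding to \eqref{components}.

\begin{notation*}
Let $\WW$ and $\WW_0$ be the reductions of $\rho(W)$ and $\rho(W_0)$; they are stable under each $\Lambda_r$.
Let $V = \WW \otimes \kk$.
For $l \geq 0$, let $V_l$ be the $\kk$-span of the functions
\[
	\frac{x^i v^j}{u\, Q_u} \qquad (0 \leq i < h + l,\ 1 \leq j < d).
\]
It is the direct sum of the spaces $V_l^j = V_l \cap K^j$, and $V_l^j = \sum_{k=0}^{l} x^k V_0^j$.
\end{notation*}

We use two geometric descriptions.
In each, the adjunction formula gives one inclusion, and the Riemann--Roch theorem shows that the dimensions agree.
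First, $V_l$ is the space of $f$ with $\Tr f = 0$ for which $f\,dx$ has polar divisor at most $(l+1)X_\infty$; in particular $V_0 = \WW_0 \otimes \kk$.
Second, $V$ is the space of $f$ for which $f\,dx$ has at most simple poles, located on $X_\infty$ and at the $h$ points where $v = 1$.

Let $z_1, \dots, z_h \in \kk$ be the roots of $Z$.
The trace identifies $V/V_0$ with the span of the functions $e_i = 1/(1 - x/z_i)$, and
\begin{equation}\label{trace action}
	\Lambda_r e_i = z_i^{-r}/(1 - x/z_i^p).
\end{equation}

\begin{remark}\label{poles}
Suppose that $f \in V$ has trace $e_i$.
Among the points above the roots of $Z$, its only pole is $(x,v) = (z_i,1)$.
Averaging over $v \mapsto \zeta v$, and for $j = 0$ also over the involution of $Y$, cannot cancel this pole.
So the component of $f$ in each $K^j$ has a pole above $z_i$ and above no other root of $Z$.
\end{remark}

Next we record the poles of an element of $V_l^j$.
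Let $\Delta_0 = D$, and let $\Delta_j = \Delta$ for $j \neq 0$.
Let $J^j = \kk[x]/(\Delta_j)$, viewed as the space of functions on the roots of $\Delta_j$.
If $j = 0$ or $\kappa = 1$, then $f \in V_l^j$ has the form $s/\sqrt D$ or $s v^j/(u Q_u)$ with $s \in \kk[x]$, and we set $\pol f = s \bmod \Delta_j$.
Otherwise $f = (s_0 + s_1 u) v^j/(u Q_u)$ with $0 < j < m$, and $\pol f$ lists the values of $s_0 + s_1 u$ at the marked points, the value at $u = \infty$ being $s_1$.
The following properties hold.
\begin{itemize}
\item[(P1)] We have $\dim J^j = 2 \dim V_0^j$ and $\pol(xf) = x \pol f$.
\item[(P2)] If $f \in V_0^j$ and $\pol f$ vanishes at half of the roots of $\Delta_j$, then $f = 0$.
\item[(P3)] If $f \in V_l^j$ and $\pol f = 0$, then $\theta f \in V_l^j$.
\end{itemize}
Property (P2) follows from $\deg s < h$ or from (Q2).
In (P3), the function $f$ is regular outside $X_\infty$, so the same is true of $(\theta f)\,dx = x\,df$.
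Moreover $\theta$ preserves $K^j$ and does not increase pole orders on $X_\infty$.

The last lemma of this section is a form of Tango's theorem~\cite{Tango}.
As in~\cite{Bridy}, we relate $\Lambda_r$ to the Cartier operator $\mathcal C$ on differentials of $X$: up to the action of Frobenius on coefficients, $\mathcal C(x^{-r} f\, dx/x)$ equals $\Lambda_r(f)\,dx/x$.

\begin{lemma}\label{surjective}
For each $a$ there is an integer $l = l(a,h,d)$ such that $\Lambda_r(q V_l^{pj}) \supseteq V_0^j$ for all $j$, all digits $r \geq l$, and all nonzero $q \in \kk[x]$ with $\deg q \leq a$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be a reduced divisor on $X$, and let $\mathfrak e$ be a divisor supported on $\mathfrak s$.
Local expansions show that the sequence of sheaves
\[
	\mathcal O(\mathfrak e) \xrightarrow{\,d\,} \Omega(\mathfrak s + \mathfrak e) \xrightarrow{\,\mathcal C\,} \Omega(\mathfrak s + \lfloor \mathfrak e/p \rfloor) \to 0
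\]
is exact.
If $\deg \mathfrak e \geq 2hd$, then $H^1(\mathcal O(\mathfrak e)) = 0$.
In that case $H^1(d\mathcal O(\mathfrak e)) = 0$, and $\mathcal C$ is surjective on global sections.

Let $\mathfrak q$ be the divisor of zeros of $q$ on $X$, and let $\mathfrak s'$ be the sum of the points of its support outside $X_0$.
Take
\[
	\mathfrak s = X_0 + X_\infty + \mathfrak s', \qquad
	\mathfrak e = r X_0 + (l - 1 - r) X_\infty - \mathfrak q - \mathfrak s',
\]
where $l > ad$ and $l - 1 - 2a \geq 2h$.
Then $\deg \mathfrak e \geq 2hd$.
Since $l \leq r < p$, we have $\mathfrak s + \lfloor \mathfrak e/p \rfloor = X_0$, and $H^0(\Omega(X_0)) = V_0\, dx/x$.
Every section of $\Omega(\mathfrak s + \mathfrak e)$ has the form $x^{-r} q f\, dx/x$ with $f \in \kk(x) \oplus V_l$.
Projecting to the components gives the statement.
\end{proof}

\section{Invertibility of the Cartier operators}\label{section: invertible}

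In this section we show that $\Lambda_r$ is invertible on $\WW$ for almost all $r$.
By \eqref{identities}, the sequence $(\Lambda_r f)_r$ satisfies a linear recurrence with polynomial coefficients.
Recurrences of this kind are used in~\cite{BGS} to compute Cartier--Manin matrices.
We compare the recurrence with its formal limit at $r = \infty$, which is multiplication by $x$ on $J^j$.
The statement is made general enough to be used again in Section~\ref{section: digits}.

\begin{proposition}\label{window}
There is a constant $\delta > 0$, depending only on $h$, with the following property.
Let $Q$ be admissible, fix $j$, and let $\nu = \dim V_0^j$.
For each digit $r$, let $\Phi_r \colon V_r^j \to \kk^\nu$ be linear, and assume that
\begin{enumerate}
\item $\Phi_r(xf) = \Phi_{r-1}(f)$ for $r \geq 1$ and $f \in V_{r-1}^j$,
\item $\Phi_r((\theta - r) f) = 0$ for $f \in V_r^j$ with $\pol f = 0$, and
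\item $\Phi_r(V_L^j) = \kk^\nu$ for all but $O(1)$ digits $r \geq L$.
\end{enumerate}
Then $\Phi_r$ is bijective on $V_0^j$ for all but $O(p^{1-\delta})$ digits $r$.
\end{proposition}

\begin{proof}
We omit the superscript $j$.
Let $N = \binom{2\nu}{\nu} \leq 16^h$.
A \emph{cube} is a subset of $\{0, \dots, L\}$ of the form $k_0 + \{0,k_1\} + \dots + \{0,k_N\}$ with $k_1, \dots, k_N \geq 1$.
Szemer\'edi's cube lemma~\cite{Szemeredi} states that a subset of $\{0, \dots, L\}$ containing no cube has $O(L^{1 - 2^{-N}})$ elements.
(A set of density $\eta$ with at least two elements meets one of its positive translates in a set of density $\gg \eta^2$, and one iterates this $N$ times.)

Fix a cube $S$.
We claim that the lines $\bigwedge^\nu \pol(x^k V_0)$, for $k \in S$, span $\bigwedge^\nu J$.
The latter space has a basis indexed by the sets of $\nu$ roots of $\Delta_j$.
By (P1) and (P2), the line for $k_0$ is spanned by a vector with no zero coordinate.
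By (Q3), the map induced by $x^{k_i}$ is diagonal with distinct eigenvalues, so this vector is cyclic for it.
Hence adding the summand $\{0,k_i\}$ increases the span unless the span is already everything.
As $\dim \bigwedge^\nu J = N$, the claim follows.

Let $V' = \{f \in V_L : \pol f = 0\}$, so that $\theta V' \subseteq V_L$ by (P3).
The claim shows that
\begin{equation}\label{spanning}
	\textstyle \bigwedge^\nu V_L = \sum_{k \in S} \bigwedge^\nu (x^k V_0) + \bigl((1 - \epsilon\theta) V'\bigr) \wedge \bigwedge^{\nu-1} V_L
\end{equation}
for $\epsilon = 0$.
Some maximal minor of a set of generators of the right side is therefore a nonzero polynomial in $\epsilon$, of degree $O(L^\nu)$.
There are $O(L^{N+1})$ cubes, and $L^{N + \nu + 1} \leq p^{1/2}$.
So for all but $O(p^{1/2})$ digits $r \geq L$, Equation~\eqref{spanning} holds with $\epsilon = 1/r$ for every cube, and $\Phi_r(V_L) = \kk^\nu$.

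For such a digit, $\bigwedge^\nu \Phi_r$ is a nonzero functional that annihilates the last term of \eqref{spanning}.
Thus every cube contains some $k$ for which $\Phi_{r-k}$ is bijective on $V_0$.
By the cube lemma, bijectivity fails for $O(L^{1 - 2^{-N}})$ digits in $[r - L, r]$.
Averaging over $r$, it fails for $O(p L^{-2^{-N}} + p^{1/2})$ digits in all.
\end{proof}

\begin{corollary}\label{invertible}
The set $\Sigma$ of digits $r$ for which $\Lambda_r$ is invertible on $\WW$ has $p - O(p^{1-\delta})$ elements.
\end{corollary}

\begin{proof}
The maps $\Lambda_r \colon V_r^{pj} \to V_0^j$ satisfy the conditions of Proposition~\ref{window}, by \eqref{identities} and Lemma~\ref{surjective} with $q = 1$.
On $V/V_0$, every $\Lambda_r$ is invertible by \eqref{trace action}.
\end{proof}

\section{The group generated by the Cartier operators}\label{section: group}

Let $\Gamma \subseteq \mathrm{GL}(\WW)$ be the group generated by the operators $\Lambda_r$ with $r \in \Sigma$.
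The goal of this section is the following result.

\begin{theorem}\label{translations}
If $Q$ is admissible, then $\Gamma$ contains $1 + \psi$ for every $\psi \in \Hom(\WW/\WW_0, \WW_0)$.
\end{theorem}

We first rule out linear relations among the $\Lambda_r$, using differential operators of bounded degree.

\begin{lemma}\label{operators}
There is an integer $a = a(h,d)$ with the following property.
Let $f_1, \dots, f_h \in V$, and suppose that $f_i$ has a nonzero component in $K^j$.
Then there is a nonzero $q \in \kk[x]$ with $\deg q \leq a$ such that, for each $f \in V_0^j$, some operator $\mathcal L(x,\theta) = \sum_{0 \leq k, l \leq a} c_{k,l}\, x^k \theta^l$ over $\kk$ satisfies
\[
	\mathcal L(x/z_i, \theta) f_i = q f, \qquad \mathcal L(x/z_{i'}, \theta) f_{i'} = 0 \quad (i' \neq i).
\]
\end{lemma}

\begin{proof}
For $i \neq i'$, Condition (Q4) implies that $z_i/z_{i'}$ has order greater than $p$, so $(z_i/z_{i'})^{4h} \neq 1$.
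We use only this fact and (Q1).
Under these two hypotheses, the conclusion for a given $a$ is a first-order condition on the $z_i$ and the coefficients of $Q$ and of the $f_i$.
By the compactness theorem and the Lefschetz principle, it is enough to prove the statement over $\C$, with $a$ allowed to depend on these data.

Let $K_i^j$ be $K^j$, regarded as a module over the ring $\C(x)\langle\theta\rangle$ of differential operators with $x$ acting as $x/z_i$.
This module is simple.
That is clear in rank $1$.
In rank $2$, the monodromy at a root of $Q_0$ has distinct eigenvalues on the two sheets of $Y$, and the monodromy at a root of $D$ exchanges the sheets.

The points at which $K_i^j$ has nontrivial monodromy are the $\xi/z_i$ with $\Delta_j(\xi) = 0$.
Suppose that $K_i^j \cong K_{i'}^{j'}$.
Counting these points gives $\Delta_j = \Delta_{j'}$, and multiplying them gives $(z_i/z_{i'})^{\deg \Delta_j} = 1$, so $i = i'$.
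For $j \neq 0$, the nontrivial eigenvalue of the monodromy at a root of $Q_0$ is $\exp(2\pi\sqrt{-1}\, j/m)$.
So $j = j'$.
Also, no $K_i^j$ is isomorphic to $\C(x)$.

Decompose $f_1, \dots, f_h$ into components, and consider the left ideal that annihilates all components other than the given one.
By the previous paragraph it does not annihilate the given component, and by simplicity it maps this component onto $K^j$.
Choose operators for a basis of $V_0^j$ and clear denominators.
\end{proof}

\begin{lemma}\label{relations}
Let $f_1, \dots, f_h \in V$, and let $\ell_1, \dots, \ell_h$ be linear functionals on $V$ such that
\[
	\sum_{i=1}^h z_i^r\, \ell_i(\Lambda_r f_i) = 0 \quad \text{for all $r \in \Sigma$}.
\]
If $f_i$ has a nonzero component in $K^{pj}$, then $\ell_i$ vanishes on $V_0^j$.
\end{lemma}

\begin{proof}
Take $a$ and $q$ from Lemma~\ref{operators}, and take $l$ from Lemma~\ref{surjective}.
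By Corollary~\ref{invertible}, there is a digit $r$ with $\{r - a - l, \dots, r\} \subseteq \Sigma$.
For $0 \leq k \leq a + l$ and $b \geq 0$, Equation~\eqref{identities} gives
\[
	\sum_{i'} z_{i'}^r\, \ell_{i'}\bigl(\Lambda_r((x/z_{i'})^k \theta^b f_{i'})\bigr)
	= (r-k)^b \sum_{i'} z_{i'}^{r-k}\, \ell_{i'}(\Lambda_{r-k} f_{i'}) = 0.
\]
Apply this to the terms of $x^k \mathcal L$, where $k \leq l$ and $\mathcal L$ is given by Lemma~\ref{operators}.
We find that $\ell_i$ vanishes on $\Lambda_r(q V_l^{pj})$, and this space contains $V_0^j$.
\end{proof}

We will also use a theorem of Guralnick~\cite[Theorem~A]{Guralnick}:
\emph{if a finite group has no nontrivial normal $p$-subgroup, then each of its faithful representations over $\F_p$ of dimension at most $p - 2$ is completely reducible.}

\begin{proof}[Proof of Theorem~\ref{translations}]
Fix $r_0 \in \Sigma$.
Let $\Gamma'$ be generated by the elements $\gamma_r = \Lambda_{r_0}^{-1} \Lambda_r$ with $r \in \Sigma$.
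This group preserves each $V_0^j$, and $\gamma_r e_i = z_i^{r_0 - r} e_i$ by \eqref{trace action}.

Each $V_0^{pj}$ is irreducible under $\Gamma'$.
Indeed, let $f_1 \neq 0$ belong to a proper invariant subspace $S$.
Then $\Lambda_r f_1 \in \Lambda_{r_0} S \subsetneq V_0^j$ for all $r \in \Sigma$.
A functional that vanishes on $\Lambda_{r_0} S$ but not on $V_0^j$ contradicts Lemma~\ref{relations}.

Let $N = \{\psi \in \Hom(\WW/\WW_0, \WW_0) : 1 + \psi \in \Gamma'\}$, which is an $\F_p$-subspace.
The group $\Gamma'/(1 + N)$ acts faithfully on $\WW_0 \oplus \WW/\WW_0$, and over $\kk$ this is a sum of irreducible representations.
So this group has no nontrivial normal $p$-subgroup.
Consider the linear maps $\WW/\WW_0 \to \WW$ that induce a scalar on $\WW/\WW_0$, and let $\mathcal H$ be the quotient of this space by $N$.
Then $\Gamma'/(1+N)$ acts on $\mathcal H$ by conjugation.
By Guralnick's theorem, applied to $\WW_0 \oplus \WW/\WW_0 \oplus \mathcal H$, the equivariant surjection $\mathcal H \to \F_p$ splits.
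That is, there is a section $s \colon \WW/\WW_0 \to \WW$ with
\begin{equation}\label{fixed section}
	\gamma s \gamma^{-1} - s \in N \quad \text{for all $\gamma \in \Gamma'$}.
\end{equation}

Every functional on $\Hom(V/V_0, V_0)$ has the form $\psi \mapsto \sum_i \ell_i(\psi e_i)$, where the $\ell_i$ are functionals on $V_0$.
Suppose that it vanishes on $N$.
Put $f_i = s(e_i)$, and extend each $\ell_i$ to $V$ so that it vanishes on $f_1, \dots, f_h$.
Then \eqref{fixed section} with $\gamma = \gamma_r$ gives
\[
	\sum_i z_i^{r - r_0}\, \ell_i(\Lambda_{r_0}^{-1} \Lambda_r f_i) = 0 \quad \text{for all $r \in \Sigma$}.
\]
By Remark~\ref{poles}, each $f_i$ has a nonzero component in every $K^j$.
Lemma~\ref{relations} shows that every $\ell_i$ vanishes on $V_0$.
Hence $N = \Hom(\WW/\WW_0, \WW_0)$.
\end{proof}

\section{Orbit sizes modulo $p^\alpha$}\label{section: orbits}

We return to coefficients in $\R$.
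First we choose the lift of $Q$ so that the trace $T$ has many states.

Let $\Z_{p^h}$ be the unramified extension of $\Z_p$ of degree $h$, with Frobenius automorphism $\sigma$ and trace $\tr$.
Let $\omega \in \Z_{p^h}$ be the root of unity of order $p^h - 1$ that lifts $z_1^{-1}$.
Let $\eta = 1 + p\mu$, where $\bar\mu$ generates a normal basis of $\F_{p^h}$.
We choose a lift of $Q$ for which
\[
	Z = Z(0) \prod_{i=0}^{h-1} \bigl(1 - \sigma^i(\omega\eta)\, x\bigr).
\]
For $k \geq 1$, the coefficient of $x^k$ in $T$ is $\tr(c\,(\omega\eta)^k)$ for some $c \in \Z_{p^h}$.
The element $c$ is a unit, because $\bar F$ has exactly one pole in the unramified fiber above $z_1$, so that $\bar T$ has a pole at $z_1$.

\begin{notation*}
Let $\T$ be the set of series $\sum_{k \geq 0} \tr(b\, \omega^k) x^k \in \K$ for which $b$ lies in one of the $h$ cosets $\sigma^i(c\, \langle\omega\rangle \langle\eta\rangle)$ in $(\Z_{p^h}/p^\alpha)^\times$.
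Call a word \emph{long} if it has length at least $\alpha$ and contains a nonzero digit.
\end{notation*}

A series in $\T$ determines $b$, and $\Lambda_r$ permutes $\T$ by $b \mapsto \sigma^{-1}(b\, \omega^r)$.
If $w'$ is a long word of length $e$ representing the integer $k$, then $\Lambda_{w'} T$ is the series with $b = \sigma^{-e}(c\, (\omega\eta)^k)$.
So every element of $\T$ is the image of $T$ under a long word.

Each of the $h$ cosets has $(p^h - 1) p^{\alpha-1}$ elements.
For $\alpha \geq 2$, the cyclic groups $\langle \sigma^i \eta \rangle$ have pairwise different subgroups of order $p$, by the choice of $\mu$.
Two of the cosets therefore share at most $p^h - 1$ elements.
Thus
\begin{equation}\label{trace count}
	\size{\T} = p^h - 1 \ \text{ if $\alpha = 1$}, \qquad
	\size{\T} = (h + O(p^{-1}))\, p^{h + \alpha - 1} \ \text{ if $\alpha \geq 2$}.
\end{equation}

\begin{proposition}\label{full cosets}
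Let $w \in \Sigma^{\alpha-1}$ and $t \in \T$.
Then $\A_{w,t}$ has exactly $p^{\alpha n}$ elements, and its reduction is a coset of $\WW_0$.
Every element of $\A_{w,t}$ has trace $\Lambda_w t$ and equals $\Lambda_w \Lambda_{w'} F$ for some long word $w'$.
\end{proposition}

\begin{proof}
The module $U_w$ contains $\Lambda_w \rho(W_0)$, which has $n$ generators that are linearly independent modulo~$p$.
By Proposition~\ref{cosets} the two modules are equal.
So $U_w$ is free of rank $n$, and reduction identifies $U_w/pU_w$ with $\WW_0$.
If $w'$ is a long word with $\Lambda_{w'} T = t$, then $\Lambda_w \Lambda_{w'} F \in \A_{w,t}$.
The statement about traces follows from $\Tr \circ \rho = \tau$.
It remains to show that words ending in $w$ lead from any element of $\A_{w,t}$ to any other.

Let $\psi \in \Hom(\WW/\WW_0, \WW_0)$.
Since $\Gamma$ is finite, Theorem~\ref{translations} provides a word $w''$ such that $\gamma = \Lambda_w \Lambda_{w''}$ acts as $1 + \psi$ on $\WW$.
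On $\T$, the map $\gamma$ has the form $b \mapsto \sigma^{-e}(b\, \omega^k)$.
Modulo~$p$ this formula describes its action on $\WW/\WW_0 \cong \F_{p^h}$, which is trivial.
So $\omega^k = 1$ and $h \mid e$.
Hence $\gamma$ and its conjugate $\Lambda_{w''} \Lambda_w$ are the identity on $\T$.
It follows that $\gamma$ maps $\A_{w,t}$ to itself.
Moreover $(\gamma - 1) U_w \subseteq p U_w$, because $\gamma$ is trivial on $\WW_0$.
Since $p$ is odd, the binomial theorem gives
\[
	\gamma^{p^k} f \equiv f + p^k (\gamma - 1) f \mod p^{k+1} U_w
\]
for $f \in \A_{w,t}$ and $k \geq 0$.
The reduction of $(\gamma - 1) f$ is $\psi(\bar f)$.
This is an arbitrary element of $\WW_0$, since $\Tr \bar f \neq 0$.
Taking $k = 0, 1, \dots, \alpha - 1$ in turn, we can move $f$ to any element of $f + U_w$.
\end{proof}

\begin{proof}[Proof of Parts~\eqref{main one} and \eqref{main all} of Theorem~\ref{main}]
The upper bounds were proved in Section~\ref{section: upper}.
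By Lemma~\ref{admissible}, there is an admissible $Q$.
Fix $w \in \Sigma^{\alpha-1}$.
By Proposition~\ref{full cosets}, the sets $\A_{w,t}$ for $t \in \T$ are disjoint subsets of $\ker_p F$.
So $\size{\ker_p F} \geq \size{\T}\, p^{\alpha n}$, and \eqref{trace count} gives the lower bounds.
\end{proof}

\section{Recovering the last digits}\label{section: digits}

In this section $\kappa = 2$, $\alpha \geq 2$, and $p > 2\alpha$.
We show that $Q$ can be chosen so that the sets $\A_{w,t}$ for different words $w$ barely overlap.
We use only the projection $\pr$ of \eqref{components} onto $\mathcal F^0 = \sqrt D\, \R(x)$, which commutes with every $\Lambda_r$.
Write
\[
	Q = Z + Z_1 (u-1) + Q_2 (u-1)^2, \qquad \text{so that} \qquad D = Z_1^2 - 4 Q_2 Z.
\]
From $1/(v-1) = (1 + v + \dots + v^{m-1})/(u-1)$ and the quadratic formula, we obtain $\pr F = -\sqrt D/(2Z)$.

\begin{notation*}
Let $\tilde Z = \prod_{i=0}^{h-1} (1 - \sigma^i(\omega) x)$ and $\Theta = (\phi(D) - D^p)/p$.
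Define
\[
	\N_k = \bigl\{ S/(\tilde Z D^{k + 1/2}) : S \in \R[x],\ \deg S < (2k+2)h \bigr\}, \qquad \N = \N_{\alpha-1}.
\]
\end{notation*}

\begin{lemma}\label{shape}
The module $\N_0 + p\N_1 + p^2\N$ contains $\Lambda_r \N$ for every digit $r$, and it contains $\Lambda_{w'} \pr F$ for every long word $w'$.
\end{lemma}

\begin{proof}
For $0 \leq k < \alpha$ we have
\begin{equation}\label{square root}
	D^{-k-1/2} = D^{(p-1)/2 - k} \sum_{i=0}^{\alpha-1} \binom{-1/2}{i} (-p\Theta)^i\, \phi(D^{-i-1/2}).
\end{equation}
Say that $S/(\phi^e(\tilde Z) D^{k+1/2})$ has \emph{type} $(e,k)$ if $\deg S \leq (p^e + 2k + 1)h$.
By \eqref{square root}, for $e \geq 1$ the image under $\Lambda_r$ of an element of type $(e,k)$ is $\sum_{i < \alpha} p^i f_i$, with $f_i$ of type $(e-1,i)$.
The degree bound for $f_i$ is strict if the original bound is strict or if $r \neq 0$.
Since $\tilde Z$ divides $\phi(\tilde Z)$, elements of $\N$ have type $(1,\alpha-1)$ with a strict bound.
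For every $e \geq \alpha$, the polynomial $Z$ divides $\phi^e(\tilde Z)$ in $\R[x]$, so $\pr F$ has type $(e,0)$.
Both statements follow.
\end{proof}

The information about the most recent digit is carried by the term $p D^{-3/2}$.
For an element $f_0 + p S/(\tilde Z D^{3/2}) + p^2 f_2$ of $\N_0 + p\N_1 + p^2\N$, define its \emph{defect} to be the class of $S/\tilde Z$ in $\F_p[x]/(D) \subseteq J^0$.
The defect depends only on the element modulo~$p^2$.
For a rational function $R$ modulo~$p$ with at most simple poles at the roots of $D$, set
\[
	C_r(R/\sqrt D) = \tfrac12 \Lambda_r(R D^{(p-1)/2} \Theta) \bmod D \in J^0.
\]
By \eqref{square root}, if $f \in \N_1 + p\N$, then the defect of $\Lambda_r f$ is $C_r(\bar f)$.
We have $C_r(x^k f) = C_{r-k}(f)$ for $0 \leq k \leq r$.
Comparing the terms $pD^{-3/2}$ in the last identity of \eqref{identities} gives
\begin{equation}\label{C derivative}
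	C_r((\theta - r) f) = -\tfrac12\, x D' \pol(\Lambda_r f) \quad \text{for $f \in V_r^0$}.
\end{equation}
The right side lies in the $h$-dimensional subspace $H = x D' \pol(V_0^0)$ of $J^0$.

\begin{lemma}\label{second order}
For all but at most $h^2$ digits $r$, we have $r \geq h$ and the map
\[
	V_h^0 \to V_0^0 \oplus J^0/H, \qquad f \mapsto (\Lambda_r f,\ C_r f + H)
\]
is bijective.
\end{lemma}

\begin{proof}
Let $\xi \in \kk$ be a root of $D$, and substitute $x = \xi(1+t)$.
Checking on monomials, we have
\[
	(\Lambda_r S)(\xi^p) = \xi^{-r}\, [t^{p-1}]\, (1+t)^{-r-1} S \quad \text{for $S \in \kk[x]$}.
\]
From $\Theta' = x^{p-1} D'(x^p) - D^{p-1} D'$ we obtain $\Theta \equiv \Theta(\xi) + \xi^p D'(\xi^p) \log(1+t) \bmod t^p$.
For an indeterminate $s$ and $f = R/\sqrt D \in V_h^0$, define
\[
	(M(s) f)_\xi = [t^{p-1}]\, (1+t)^{-s-1} R D^{(p-1)/2}.
\]
Then $M(s)$ is a $2h \times 2h$ matrix of polynomials of degree at most $(p-1)/2$.
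Its leading coefficient is, up to nonzero factors in each row, the evaluation map $R \mapsto (R(\xi))_\xi$ on polynomials of degree less than $2h$.
So $\det M(s)$ has degree exactly $h(p-1)$.
The preceding formulas give
\begin{align*}
	\pol(\Lambda_r f)(\xi^p) &= \xi^{-r} (M(r) f)_\xi, \\
	2\, C_r(f)(\xi^p) &= \xi^{-r} \bigl( \Theta(\xi)\, (M(r) f)_\xi - \xi^p D'(\xi^p)\, (M'(r) f)_\xi \bigr).
\end{align*}

For each of the $p - h$ digits $r \geq h$, we have $\Lambda_r V_h^0 \subseteq V_0^0$.
Hence $M(r)$ has rank at most $h$, and $\det M$ vanishes to order at least $h$ at $r$.
By the degree count, the order is exactly $h$ for all but at most $h(h-1)$ of these digits.
Take such a digit.
Then $M(r)$ has rank $h$, so $\Lambda_r V_h^0 = V_0^0$.
Suppose that $f \neq 0$ satisfies $\Lambda_r f = 0$ and $C_r f \in H$.
Write $2 C_r f = x D' \pol(\Lambda_r f_1)$ with $f_1 \in V_h^0$.
Then $M(r) f = 0$ and $M'(r) f + M(r) f_1 = 0$, so $M(s)(f + (s - r) f_1)$ is divisible by $(s - r)^2$.
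Completing $f$ to a basis of $\ker M(r)$ shows that $\det M$ vanishes to order at least $h+1$, a contradiction.
So the map is injective, and both spaces have dimension $2h$.
\end{proof}

Let $\Sigma_D$ be the set of digits that satisfy the conclusion of Lemma~\ref{second order} and for which $\Lambda_r$ is invertible on $V_0^0$.
This set depends only on $D \bmod p$, and it has $p - O(p^{1-\delta})$ elements.
The next lemma says that a difference between two states which is visible modulo~$p^2$ survives $\alpha - 2$ further digits.

\begin{lemma}\label{persistence}
Let $f \in \N_0 + p\N_1 + p^2\N$, and let $w$ be a word over $\Sigma_D$ of length at most $\alpha - 2$.
If $\Lambda_w f = 0$, then $f \equiv 0 \bmod p^2$.
\end{lemma}

\begin{proof}
Let $r \in \Sigma_D$.
We first show that the pair $(\Lambda_r, C_r)$ is injective on $\overline{\N}_1$.
Suppose that it annihilates $f_0$.
By \eqref{trace action}, a simple pole at $z_i$ would produce a pole of $\Lambda_r f_0$ at $z_i^p$.
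So $f_0 = S/D^{3/2}$ with $\deg S < 3h$.
Since $xD'$ is invertible modulo $D$, we can write $f_0 = (\theta - r) f_1 + f_2$ with $f_1, f_2 \in V_h^0$.
By \eqref{identities} and \eqref{C derivative}, we have $\Lambda_r f_2 = 0$ and $C_r f_2 = \frac12 x D' \pol(\Lambda_r f_1) \in H$.
Lemma~\ref{second order} gives $f_2 = 0$, and then $\Lambda_r f_1 = 0$.
If $f_1$ had order of growth $x^k$ at infinity with $0 \leq k < h$, then so would $f_0$, since $k < r$.
As $f_0$ vanishes at infinity, we get $f_1 \in V_0^0$.
Hence $f_1 = 0$ and $f_0 = 0$.

Say that an element has \emph{level} $k$, where $k < \alpha$, if it equals $p^k f_0$ with $f_0 \in \N_1 + p\N$ and $\bar f_0 \neq 0$.
Such an element is nonzero.
Assume $k \leq \alpha - 2$.
By Lemma~\ref{shape}, $\Lambda_r f_0 \in \N_0 + p\N_1 + p^2\N$.
By the previous paragraph, its reduction or its defect is nonzero.
So $\Lambda_r(p^k f_0)$ has level $k$ or $k+1$.
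If $f \not\equiv 0 \bmod p^2$, then $f$ has level $0$ or $1$.
Therefore $\Lambda_w f$ has level at most $\alpha - 1$, and it is nonzero.
\end{proof}

For $r \in \Sigma_D$, the operator $\Lambda_r$ is invertible on $\overline{\N}_0$, since it is injective on $V_0^0$ and does not remove poles at the roots of $Z$.
Define
\[
	\beta_r = C_r \Lambda_r^{-1} \colon \overline{\N}_0 \to \F_p[x]/(D).
\]
Thus, if $f \in \Lambda_r(\N_0 + p\N)$, then the defect of $f$ is $\beta_r(\bar f)$.
To recover $r$ from $f$, we need the maps $\beta_r$ to be far from one another.
We achieve this by varying $Z$ while $D$ stays fixed.

\begin{proposition}\label{separation}
There is an admissible $Q$ for which
\[
	\sum_{r \neq r' \in \Sigma_D} p^{-\rank(\beta_r - \beta_{r'})} = O(p^{1-\delta} \log p).
\]
\end{proposition}

\begin{proof}
Replacing the lift $D$ by $D + pD_1$ adds $\frac12 D_1 \sqrt D\, \Lambda_r f \bmod D$ to $C_r f$.
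So the maps $\beta_r - \beta_{r'}$ and $C_r - \beta_{r'} \Lambda_r$ do not depend on the lift.
Their restrictions to $V_0^0$ and $V_r^0$, respectively, depend only on $D \bmod p$.

Let $Q$ be admissible, and fix $r' \in \Sigma_D$.
The maps $\Phi_r \colon V_r^0 \to J^0/H$ induced by $C_r - \beta_{r'} \Lambda_r$ satisfy the conditions of Proposition~\ref{window}, by \eqref{C derivative} and Lemma~\ref{second order}.
Call a pair $(r,r')$ \emph{exceptional} if $\beta_r - \beta_{r'}$ is not injective on $V_0^0$.
We have shown that there are $O(p^{2-\delta})$ exceptional pairs.
The other pairs have rank at least $h \geq 2$.
So the pairs of positive rank contribute $O(p^{1-\delta})$ to the sum, and it remains to count the pairs with $\beta_r = \beta_{r'}$.

Suppose that $\beta_r = \beta_{r'}$, with $k = r - r' > 0$.
Then $\Psi = C_r - \beta_r \Lambda_r$ annihilates both $\overline{\N}_0$ and $x^k \overline{\N}_0$.
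Let $z$ be a root of $Z$.
Applying $\Psi$ to $(x^k - z^k)/((x - z)\sqrt D)$ gives
\begin{equation}\label{root equation}
	\sum_{i=0}^{k-1} z^{k-1-i}\, \Psi(x^i/\sqrt D) = 0.
\end{equation}
The coefficients of this equation in $z$ depend only on $D$, $r$, and $r'$.
They are not all zero.
Otherwise $\Psi$ would annihilate $x^i/\sqrt D$ for all $i < k + h$, and hence an $(h+1)$-dimensional subspace of $V_h^0$, whereas $\Psi$ has rank at least $h$ on $V_h^0$ by Lemma~\ref{second order}.
So \eqref{root equation} has fewer than $p$ solutions $z$.

We now count the triples $(Q,r,r')$ with $Q$ admissible, $r > r'$, and $\beta_r = \beta_{r'}$.
There are at most $p^{2h+1}$ choices of $D$, and for each there are $O(p^{2-\delta})$ exceptional pairs.
By \eqref{root equation}, there are then at most $p^2$ choices of the irreducible polynomial $Z$, including its leading coefficient.
There are at most $2p$ choices of $Z_1$, since $Z_1^2 \equiv D \bmod Z$, and these data determine $Q$.
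So there are $O(p^{2h + 6 - \delta})$ triples.
By Lemma~\ref{admissible}, some admissible $Q$ occurs in $O(p^{3 - h - \delta} \log p)$ of them.
Since $h \geq 2$, the result follows.
\end{proof}

\begin{proof}[Proof of Part~\eqref{main even} of Theorem~\ref{main}]
Take $Q$ from Proposition~\ref{separation}, and let $\Sigma' = \Sigma \cap \Sigma_D$.
Consider the pairs $(w,f)$ with $w \in (\Sigma')^{\alpha-1}$ and $f \in \bigcup_{t \in \T} \A_{w,t}$.
By Proposition~\ref{full cosets} and \eqref{trace count}, each such $f$ lies in $\ker_p F$, and the number of pairs is
\[
	\size{\Sigma'}^{\alpha-1}\, \size{\T}\, p^{\alpha n} = (h + O(p^{-\delta}))\, p^E.
\]
Call $(w,f)$ \emph{ambiguous} if there are a factorization $w = w_1 r w_2$ and a digit $r' \in \Sigma' \setminus \{r\}$ such that
\begin{equation}\label{ambiguous}
	(\beta_r - \beta_{r'})\bigl(\pr \Lambda_{w_2}^{-1} \bar f\bigr) = 0.
\end{equation}

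We claim that, if $f$ occurs with two different words $w$ and $\tilde w$, then $(w,f)$ is ambiguous.
Write $w = w_1 r w_2$ and $\tilde w = \tilde w_1 r' w_2$ with $r \neq r'$.
By Proposition~\ref{full cosets} and Lemma~\ref{shape}, we have $\pr f = \Lambda_{w_2} f_1 = \Lambda_{w_2} f_2$, where $f_1 \in \Lambda_r(\N_0 + p\N)$ and $f_2 \in \Lambda_{r'}(\N_0 + p\N)$.
Lemma~\ref{persistence} gives $f_1 \equiv f_2 \bmod p^2$.
So $f_1$ and $f_2$ have the same reduction, namely $\pr \Lambda_{w_2}^{-1} \bar f$, and the same defect.
This is Equation~\eqref{ambiguous}.

It remains to count the ambiguous pairs.
The set $\T$ is stable under $b \mapsto \omega b$, so its reductions are equidistributed over the nonzero elements of $\WW/\WW_0$.
For fixed $w$ and a uniformly random $f$, the element $\bar f$ is therefore uniformly distributed on $\WW \setminus \WW_0$, and so is $\Lambda_{w_2}^{-1} \bar f$.
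By the description of $V$ and Remark~\ref{poles}, $\pr$ maps $\WW$ onto $\overline{\N}_0$.
Hence \eqref{ambiguous} holds with probability at most $2 p^{-\rank(\beta_r - \beta_{r'})}$.
By Proposition~\ref{separation}, the proportion of ambiguous pairs is at most
\[
	\frac{2(\alpha - 1)}{\size{\Sigma'}} \sum_{r \neq r' \in \Sigma'} p^{-\rank(\beta_r - \beta_{r'})} = O(p^{-\delta} \log p).
\]
The remaining pairs give distinct states, so $\size{\ker_p F} \geq (h + O(p^{-\delta/2}))\, p^E$.
The matching upper bound was proved in Section~\ref{section: upper}.
\end{proof}

\begin{remark}\label{gap}
The hypotheses of Part~\eqref{main even} are what make the averaging in Proposition~\ref{separation} possible.
When $d$ is even, the curve $X$ covers a hyperelliptic curve on which the poles can be moved freely.
When $h \geq 2$, a pole ranges over $\F_{p^h}$, while Equation~\eqref{root equation} has degree less than $p$.
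We do not know a substitute for this argument when $d$ is odd or $h = 1$.
The gap in Part~\eqref{main all} is exactly the number $p^{\alpha-1}$ of choices for the last digits.
We also note that all of our lower bounds require $p$ to be large in terms of $h$ and $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV}
F. Beukers and M. Vlasenko, Dwork crystals I, \emph{Int. Math. Res. Not.} (2021), 8807--8844.

\bibitem{BCCD}
A. Bostan, X. Caruso, G. Christol, and P. Dumas, Fast coefficient computation for algebraic power series in positive characteristic, \emph{Open Book Ser.} \textbf{2} (2019), 119--135.

\bibitem{BGS}
A. Bostan, P. Gaudry, and \'E. Schost, Linear recurrences with polynomial coefficients and application to integer factorization and Cartier--Manin operator, \emph{SIAM J. Comput.} \textbf{36} (2007), 1777--1806.

\bibitem{Bridy}
A. Bridy, Automatic sequences and curves over finite fields, \emph{Algebra Number Theory} \textbf{11} (2017), 685--712.

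\bibitem{Christol}
G. Christol, Ensembles presque p\'eriodiques $k$-reconnaissables, \emph{Theoret. Comput. Sci.} \textbf{9} (1979), 141--145.

\bibitem{Christol86}
G. Christol, Fonctions et \'el\'ements alg\'ebriques, \emph{Pacific J. Math.} \textbf{125} (1986), 1--37.

\bibitem{CKMR}
G. Christol, T. Kamae, M. Mend\`es France, and G. Rauzy, Suites alg\'ebriques, automates et substitutions, \emph{Bull. Soc. Math. France} \textbf{108} (1980), 401--419.

\bibitem{DL}
J. Denef and L. Lipshitz, Algebraic power series and diagonals, \emph{J. Number Theory} \textbf{26} (1987), 46--67.

\bibitem{Engstrom}
H. T. Engstrom, On sequences defined by linear recurrence relations, \emph{Trans. Amer. Math. Soc.} \textbf{33} (1931), 210--218.

\bibitem{Guralnick}
R. M. Guralnick, Small representations are completely reducible, \emph{J. Algebra} \textbf{220} (1999), 531--541.

\bibitem{Landau}
E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen Grades, \emph{Arch. Math. Phys.} (3) \textbf{5} (1903), 92--103.

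\bibitem{RSY}
E. Rowland, M. Stipulanti, and R. Yassawi, An elementary proof of Bridy's theorem, arXiv:2308.10977.

\bibitem{RY}
E. Rowland and R. Yassawi, Algebraic power series and their automatic complexity modulo prime powers, arXiv:2408.00750.

\bibitem{Shvets}
A. Shvets, Linear-exponent bounds for the automatic complexity of rational diagonals modulo prime powers, arXiv:2611.01481.

\bibitem{Szemeredi}
E. Szemer\'edi, On sets of integers containing no four elements in arithmetic progression, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{20} (1969), 89--104.

\bibitem{Tango}
H. Tango, On the behavior of extensions of vector bundles under the Frobenius map, \emph{Nagoya Math. J.} \textbf{48} (1972), 73--89.

\end{thebibliography}

\end{document}
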